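\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}

\newcommand{\OM}{\Omega}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\kd}{\mathsf{k}_{\Omega}}
\newcommand{\km}{\kappa_{\Omega}}
\newcommand{\dl}{\delta_{\Omega}}
\newcommand{\bdy}{\partial}
\newcommand{\rprt}{\mathsf{Re}\,}
\newcommand{\iprt}{\mathsf{Im}\,}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Wolff--Denjoy theorem for visibility domains]{A short proof of the
Wolff--Denjoy theorem \\ for visibility domains}
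\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bharali and Maitra proved that, on a taut visibility domain, a holomorphic
self-map either has relatively compact orbits or has iterates that converge to
one boundary point. Their proof, like those of its later extensions, needs one
argument for orbits that are unbounded in the Kobayashi distance and another for
orbits that are bounded. We give a single short argument, which shows directly
that a divergent orbit is a Euclidean Cauchy sequence. The idea is to measure the
distance of the orbit from a compact set supplied by visibility, and not from a
base point. We also give short proofs of the General Visibility Lemma of Bharali
and Maitra and of their theorem on caltrops.
\end{abstract}

\keywords{Kobayashi distance, taut domains, visibility, Wolff--Denjoy theorem}
\subjclass[2020]{Primary: 32F45, 32H50; Secondary: 53C23}

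\maketitle

\section{Introduction and statement of main results}\label{S:intro}

The starting point of this paper is the work of Bharali and Maitra \cite{BM}.
They showed that a Wolff--Denjoy theorem, obtained by Bharali and Zimmer
\cite{BZ} under quantitative assumptions on the Kobayashi geometry, needs only
tautness and a qualitative property called visibility. Our aim is to give a
simpler proof of their theorem.

Throughout, $\OM$ is a bounded domain in $\C^n$, with Kobayashi distance $\kd$
and Kobayashi--Royden metric $\km$. For $\lambda\geq 1$ and $\kappa\geq 0$, a
\emph{$(\lambda,\kappa)$-almost-geodesic} is an absolutely continuous curve
$\sigma:[a,b]\to\OM$ such that $\km(\sigma;\sigma')\leq\lambda$ almost everywhere
and
\[
  \lambda^{-1}|s-t|-\kappa\leq\kd(\sigma(s),\sigma(t))\leq\lambda|s-t|+\kappa
  \quad\forall s,t\in[a,b].
\]

\begin{definition}[Bharali--Maitra, \cite{BM}]\label{D:vis}
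We call $\OM$ a \emph{visibility domain} if the following holds for all
$\lambda\geq1$ and $\kappa\geq0$. Whenever $V$ and $W$ are
$\overline{\OM}$-open neighbourhoods of two boundary points and
$\overline V\cap\overline W=\varnothing$, some compact subset of $\OM$ meets all
$(\lambda,\kappa)$-almost-geodesics that run from $V$ to $W$.
\end{definition}

\subsection{Wolff--Denjoy theorems for visibility domains}
The main theorem is the following, which is \cite[Theorem~1.8]{BM}.

\begin{theorem}\label{T:WD}
Let $\OM\subset\C^n$ be a taut visibility domain. Each holomorphic map
$F:\OM\to\OM$ has exactly one of these two properties:
\begin{enumerate}
  \item every orbit $\{F^\nu(z)\mid\nu\geq1\}$ is relatively compact in $\OM$;
  \item the iterates $F^\nu$ converge, uniformly on compact subsets of $\OM$, to
  a constant $\xi\in\bdy\OM$.
\end{enumerate}
\end{theorem}

The difficulty is that $\kd$ is not assumed to be complete. An orbit might
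therefore approach $\bdy\OM$ while staying $\kd$-bounded. The proof in \cite{BM}
first shows that $\km$ blows up uniformly at $\bdy\OM$, and deduces that
boundary-valued limits of iterates are constant. Following \cite{BZ}, it then
splits into two cases. For unbounded orbits it uses Karlsson's method
\cite{Karlsson} of times at which the orbit is farther from its initial point
than ever before, with an extra argument for bounded subsequences. For bounded
orbits it nearly minimizes an auxiliary function of two variables, defined by a
limiting process, and passes to diagonal subsequences.

The theorem has since been extended to submanifolds of $\C^n$ by
Chandel--Maitra--Sarkar \cite{CMS}, to unbounded domains by Bharali--Zimmer
\cite{BZ2}, and to domains in complex manifolds by Masanta \cite{Masanta}. These
works show that the case $\lambda=1$ of Definition~\ref{D:vis} suffices, and this
is also all that we use. Their proofs follow the scheme just described. The
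argument for bounded orbits reappears in the recent work of Ganguly
\cite[Section~6.2]{Ganguly}.

Our proof has no cases, and needs none of these devices. Given $\epsilon>0$,
visibility provides a compact set $K$ such that
\begin{equation}\label{E:gate}
  \kd(z,w)\geq\kd(z,K)+\kd(w,K)\quad\text{whenever }\|z-w\|\geq\epsilon.
\end{equation}
Unlike its counterpart with a base point in place of $K$, this inequality has no
additive error. Let $(x_m)$ be a divergent orbit and put $a_m=\kd(x_m,K)$. If two
late points $x_i$ and $x_j$ were $4\epsilon$ apart, then \eqref{E:gate} would give
\[
  a_m\leq\max(a_{m-i},a_{m-j})-c
\]
for a fixed $c>0$ and all large $m$. No non-negative sequence, bounded or not,
behaves like this.

Two ingredients here have a history. Comparing time $m$ with time $m-j$ is
Karlsson's idea \cite{Karlsson}. The gain from the positive distance between $K$
and its late images comes from the treatment of bounded orbits in \cite{BZ,BM}.
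To our knowledge, the use of the sequence $(a_m)$ and of the displayed recursion
is new.

The proof occupies Sections~\ref{S:prelim}--\ref{S:WD}. It assumes only the basic
properties of $\kd$ and $\km$ and Montel's theorem. In particular, we prove two
facts that \cite{BM} quotes: the existence of almost-geodesics and Abate's
dichotomy for taut domains. The next statement, \cite[Theorem~1.9]{BM}, follows
from Theorem~\ref{T:WD} in the same way as in that paper.

\begin{theorem}\label{T:WD2}
In Theorem~\ref{T:WD}, assume also that all the groups $H_j(\OM;\mathbb Z)$ have
finite rank and that $H^j(\OM;\C)=0$ for all odd $j\leq n$. Then property (1)
holds if and only if $F$ has a periodic point.
\end{theorem}

The remaining two main results of \cite{BM} supply examples of visibility
domains. They play no part in the proof of Theorem~\ref{T:WD}, but they too have
short proofs.

\subsection{A sufficient condition for visibility}
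Let $\dl(z)$ be the Euclidean distance from $z$ to $\bdy\OM$, and set
\[
  M_\OM(r):=\sup\{1/\km(z;v)\mid\dl(z)\leq r,\ \|v\|=1\}.
\]

\begin{theorem}[General Visibility Lemma, {\cite[Theorem~1.5]{BM}}]\label{T:GVL}
Let $f:(0,\infty)\to\R$ be a strictly increasing $\smoo^1$ function that tends to
$+\infty$ at $+\infty$, and let $z_0\in\OM$. Suppose that
$\kd(z_0,z)\leq f(1/\dl(z))$ on $\OM$, and that $M=M_\OM$ satisfies
\begin{equation}\label{E:int}
  \lim_{r\to0^+}M(r)=0\quad\text{and}\quad
  \int_0^{r_0}\frac{M(r)}{r^2}\,f'\Big(\frac1r\Big)\,dr<\infty
  \ \text{ for some }r_0>0.
\end{equation}
Then $\OM$ is a visibility domain.
\end{theorem}

The proof, in Section~\ref{S:GVL}, keeps the bound on the speed of an
almost-geodesic used in \cite{BZ,BM}. Those papers go on to construct a limit
curve and to show that it is both constant and non-constant. We replace that step
by dominated convergence, which bounds Euclidean length directly. For strongly
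Goldilocks domains, length bounds of this kind were obtained by Nikolov and
\"Okten \cite{NO}.

\subsection{Visibility domains that are not Goldilocks domains}
One of the two conditions that define the \emph{Goldilocks domains} of \cite{BZ}
is that, for each $z_0\in\OM$, there be constants $C,\alpha>0$ with
\begin{equation}\label{E:gold}
  \kd(z_0,z)\leq C+\alpha\log(1/\dl(z))\quad\forall z\in\OM.
\end{equation}
Bharali and Maitra introduced \emph{caltrops} to show that visibility does not
imply \eqref{E:gold}. A caltrop is a domain as in the next theorem for which each
exponent $p$ is less than $3/2$ and each $\psi$ obeys further conditions on its
first two derivatives \cite[Definition~1.3]{BM}. The theorem therefore contains
\cite[Theorem~1.4]{BM}.

\begin{theorem}\label{T:caltrop}
Let $\OM\subset\C^n$, $n\geq2$, be a bounded domain whose boundary is
$\smoo^2$-smooth and strongly pseudoconvex outside a non-empty finite set
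$E\subset\bdy\OM$. Assume that each $q\in E$ has an open neighbourhood $U$ such
that, in suitable unitary coordinates centred at $q$,
\begin{equation}\label{E:spike}
  \OM\cap U=\{(z',z_n)\mid 0<\rprt z_n<A,\
  \|z'\|^2+(\iprt z_n)^2<\psi(\rprt z_n)^2\},
\end{equation}
where $C^{-1}x^p\leq\psi(x)\leq Cx^p$ for some $p>1$ and $C>1$. Then $\OM$ is a
taut visibility domain, and it is not a Goldilocks domain.
\end{theorem}

We prove this in Section~\ref{S:caltrop}. For visibility we pass to a subarc that
avoids the cusps, an idea of Chandel--Maitra--Sarkar \cite{CMS} (see also
\cite[Theorem~1.4]{BZ2}). The planar comparison domains of \cite{BM} are then not
needed. The lower bounds on $\km$ come from Harnack's inequality, which replaces
the construction of a global plurisubharmonic function in \cite{BM}.

\section{Technical preliminaries}\label{S:prelim}

\subsection{Common notations}
We write $\|\cdot\|$ for the Euclidean norm, $\dist$ for Euclidean distance,
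$B(z,r)$ for an open Euclidean ball and $\D$ for the unit disk. When an argument
of $\kd$ is a set, the infimum over that set is meant. The sequence $(F^\nu)$ is
\emph{compactly divergent} if, for all compact $K,K'\subset\OM$, we have
$F^\nu(K)\cap K'=\varnothing$ for all large $\nu$.

\subsection{Facts relating to the Kobayashi distance}
We use the following standard facts freely; see \cite{JP}. Holomorphic maps do
not increase the Kobayashi distance or metric. The distance $\kd$ is continuous.
As $\OM$ is bounded, $\km(z;v)\geq c\|v\|$ and $\kd(z,w)\geq c\|z-w\|$ for some
$c>0$. Thus small closed $\kd$-balls are compact, and disjoint compact sets are
at positive $\kd$-distance.

\begin{result}[Royden, \cite{Royden}]\label{R:royden}
The metric $\km$ is upper semicontinuous, and $\kd(z,w)$ is the infimum of
$\int_0^1\km(\gamma;\gamma')\,dt$ over the piecewise $\smoo^1$ paths
$\gamma:[0,1]\to\OM$ from $z$ to $w$.
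\end{result}

Call a piecewise $\smoo^1$ path $\sigma:[0,L]\to\OM$ \emph{subunit}, of
\emph{duration} $L$, if $\km(\sigma;\sigma')\leq1$ off a finite set. Holomorphic
self-maps of $\OM$ carry subunit paths to subunit paths. The next lemma is a
version of \cite[Proposition~4.4]{BZ}.

\begin{lemma}\label{L:paths}
Let $z,w\in\OM$.
\begin{enumerate}
  \item[$(a)$] The infimum of the durations of subunit paths from $z$ to $w$ is
  $\kd(z,w)$.
  \item[$(b)$] A subunit path from $z$ to $w$ of duration $L$ is a
  $(1,\kappa)$-almost-geodesic for every $\kappa\geq L-\kd(z,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Result~\ref{R:royden}, a subunit path satisfies
$\kd(\sigma(s),\sigma(t))\leq t-s$ for $s\leq t$. The triangle inequality then
gives $\kd(\sigma(s),\sigma(t))\geq\kd(z,w)-s-(L-t)$, which proves $(b)$.

For $(a)$, let $T>\kd(z,w)$ and choose $\gamma$ from $z$ to $w$ with
$\int_0^1\km(\gamma;\gamma')\,dt<T$. The integrand is upper semicontinuous if we
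give it the larger of its two values at each corner. So it has a positive
continuous majorant $g$ with $\int_0^1g<T$. Taking $\int_0^tg$ as the new
parameter turns $\gamma$ into a subunit path of duration less than $T$.
\end{proof}

\subsection{A fact relating to taut domains}
The bounded domain $\OM$ is \emph{taut} if every locally uniform limit of
holomorphic maps $\D\to\OM$ has its image either in $\OM$ or in $\bdy\OM$. The
same is then true of a limit $g$ of holomorphic maps $\OM\to\OM$, since
restriction to small affine disks shows that $g^{-1}(\OM)$ and $g^{-1}(\bdy\OM)$
are both open.

The following lemma is due to Abate \cite[Theorem~2.4.3]{Abate89}. We prove it by
a recurrence argument in the spirit of Ca{\l}ka \cite{Calka}. It is the only
place where the proof of Theorem~\ref{T:WD} uses tautness.

\begin{lemma}\label{L:abate}
Let $\OM$ be taut and let $F:\OM\to\OM$ be holomorphic. If $(F^\nu)$ is not
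compactly divergent, then every orbit of $F$ is relatively compact in $\OM$.
\end{lemma}
\begin{proof}
By the hypothesis and Montel's theorem, a subsequence of $(F^\nu)$ converges
locally uniformly to a map $g$ that takes some value in $\OM$. By tautness,
$g(\OM)\subset\OM$. Hence each orbit $z_\nu=F^\nu(z)$ has a cluster point
$p=g(z)$ in $\OM$.

Choose $r>0$ so that $Q:=\{w\mid\kd(p,w)\leq2r\}$ is compact. The orbit points in
$Q$ form a totally bounded set. So there is an $N$ such that each of them is
within $\kd$-distance $r$ of some $z_l$ with $0\leq l<N$. Increase $N$ so that
$\kd(p,z_N)\leq r$. If $z_\nu\in Q$ and $l$ is as above, then
\[
  \kd(p,z_{\nu+N-l})\leq\kd(p,z_N)+\kd(z_l,z_\nu)\leq2r.
\]
Thus each visit to $Q$ is followed by another within $N$ steps. From time $N$ on,
the orbit therefore stays in the compact set $Q\cup F(Q)\cup\dots\cup F^N(Q)$.
\end{proof}

\section{General properties of visibility domains}\label{S:props}

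In this section $\OM$ is a visibility domain. We need two consequences of the
definition.

\begin{lemma}\label{L:gate}
Let $\epsilon>0$.
\begin{enumerate}
  \item[$(a)$] For each $\kappa\geq0$, there is a non-empty compact set
  $K\subset\OM$ that meets every $(1,\kappa)$-almost-geodesic whose endpoints are
  at Euclidean distance at least $\epsilon$.
  \item[$(b)$] The set $K$ obtained for $\kappa=1$ satisfies \eqref{E:gate}.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(a)$ failed, then for each $\nu$ one such almost-geodesic would miss
$\{\dl\geq1/\nu\}$. Along a subsequence, the endpoints would converge to two
distinct boundary points. This contradicts Definition~\ref{D:vis}.

For $(b)$, let $\|z-w\|\geq\epsilon$. By Lemma~\ref{L:paths}$(b)$, a subunit path
from $z$ to $w$ of duration $L\leq\kd(z,w)+1$ meets $K$, say at time $t$. Hence
$\kd(z,K)+\kd(w,K)\leq t+(L-t)=L$. Now take the infimum over these paths, using
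Lemma~\ref{L:paths}$(a)$.
\end{proof}

The next lemma takes the place of \cite[Theorems~4.2 and~4.3]{BM}. It rests on
the remark that subunit paths of duration $L$ are automatically
$(1,L)$-almost-geodesics. Bharali and Zimmer \cite{BZ2} use such paths to exclude
complex varieties from the boundary, and they also prove a version of the lemma.

\begin{lemma}\label{L:collapse}
Let $F:\OM\to\OM$ be holomorphic with $(F^\nu)$ compactly divergent, and let
$o\in\OM$. Then $F^\nu-F^\nu(o)\to0$ uniformly on compact subsets of $\OM$.
\end{lemma}
\begin{proof}
Join $o$ to a given point $z$ by a subunit path $\sigma$, of duration $L$ say.
Each $F^\nu\circ\sigma$ is subunit, and hence is a $(1,L)$-almost-geodesic. These
paths eventually miss any given compact set. By Lemma~\ref{L:gate}$(a)$,
$\|F^\nu(z)-F^\nu(o)\|\to0$. By Montel's theorem the convergence is locally
uniform.
\end{proof}

\section{Wolff--Denjoy theorems}\label{S:WD}

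We can now give

\begin{proof}[The proof of Theorem~\ref{T:WD}]
The two properties clearly exclude each other. Suppose (1) fails. By
Lemma~\ref{L:abate}, $(F^\nu)$ is compactly divergent. Fix $o\in\OM$ and write
$x_m:=F^m(o)$ for $m\geq0$. It suffices to show that $(x_m)$ is a Cauchy sequence
in $\C^n$. Its limit then lies in $\bdy\OM$, and (2) follows from
Lemma~\ref{L:collapse}.

Let $\epsilon>0$. Take $K$ as in Lemma~\ref{L:gate}$(b)$ and set
$a_m:=\kd(x_m,K)$. By compact divergence and Lemma~\ref{L:collapse}, there is a
$J\geq1$ such that
\[
  c_j:=\kd(F^j(K),K)>0\quad\text{and}\quad F^j(K)\subset B(x_j,\epsilon)
  \qquad\forall j\geq J.
\]
Suppose that $m\geq j\geq J$ and $\|x_m-x_j\|\geq2\epsilon$. Let $q$ be a point
of $K$ that is $\kd$-closest to $x_{m-j}$. Then $\|x_m-F^j(q)\|\geq\epsilon$, so
\eqref{E:gate} gives
\begin{equation}\label{E:step}
  a_{m-j}=\kd(x_{m-j},q)\geq\kd(x_m,F^j(q))\geq a_m+c_j.
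\end{equation}

Now assume that $\|x_i-x_j\|\geq4\epsilon$ for some $j>i\geq J$, and put
$c:=\min(c_i,c_j)>0$. Every $x_m$ is at Euclidean distance at least $2\epsilon$
from $x_i$ or from $x_j$. Therefore, by \eqref{E:step},
\[
  a_m\leq\max(a_{m-i},a_{m-j})-c\qquad\forall m\geq j.
\]
By induction on $m$, we get
$a_m\leq\max(a_0,\dots,a_{j-1})-c\lfloor m/j\rfloor$ for all $m\geq0$. This is
impossible, since $a_m\geq0$. Hence $\|x_i-x_j\|<4\epsilon$ for all $i,j\geq J$.
\end{proof}

Theorem~\ref{T:WD2} needs one topological input, which we quote in the form used
in \cite{BM}.

\begin{result}[Abate, {\cite[Corollary~2.10]{Abate91}}]\label{R:periodic}
Let $\OM$ be taut, and let $H^j(\OM;\mathbb Q)$ be zero for odd $j$ and
finite-dimensional for even $j$. Then a holomorphic self-map of $\OM$ without
periodic points has compactly divergent iterates.
\end{result}

\begin{proof}[The proof of Theorem~\ref{T:WD2}]
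A periodic point rules out (2), and so forces (1). For the converse, recall that
a bounded taut domain is pseudoconvex \cite[Theorem~F]{Wu}, so that
$H^j(\OM;\C)=0$ for $j>n$ \cite[Theorem~4.2.7]{Hormander}. By the universal
coefficient theorem, Result~\ref{R:periodic} applies. If (1) holds, the iterates
are not compactly divergent, so $F$ has a periodic point.
\end{proof}

\section{The proof of Theorem~\ref{T:GVL}}\label{S:GVL}

We work on a subset of $\OM$, so that the same lemma serves in the next section.

\begin{lemma}\label{L:length}
Let $f:(0,\infty)\to\R$ be a strictly increasing $\smoo^1$ function that tends to
$+\infty$ at $+\infty$. Let $M:(0,\infty)\to[0,\infty)$ be non-decreasing and
satisfy \eqref{E:int}. Suppose that $z_0\in\OM$ and $S\subset\OM$ are such that
\[
  \kd(z_0,z)\leq f(1/\dl(z))\quad\text{and}\quad\|v\|\leq M(\dl(z))\,\km(z;v)
  \qquad\forall z\in S,\ v\in\C^n.
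\]
Given $\lambda\geq1$, $\kappa\geq0$ and $\tau>0$, there is an $r>0$ such that
every $(\lambda,\kappa)$-almost-geodesic that lies in $S$ and has Euclidean
length at least $\tau$ meets the compact set $\{\dl\geq r\}$.
\end{lemma}
\begin{proof}
Define $h:\R\to[0,\infty)$ by $h(f(1/r)):=M(r)$ for $0<r\leq r_0$, and
$h(u):=M(r_0)$ for $u<f(1/r_0)$. This function is bounded and non-increasing. The
substitution $u=f(1/r)$ in \eqref{E:int} shows that it is integrable at
$+\infty$.

Let $r\leq r_0$, and let $\sigma$ be a $(\lambda,\kappa)$-almost-geodesic lying
in $S\cap\{\dl<r\}$. Translate the parameter so that $\dl\circ\sigma$ is largest
at $0$. Then
\[
  |t|/\lambda-\kappa\leq\kd(\sigma(0),z_0)+\kd(z_0,\sigma(t))
  \leq2f\big(1/\dl(\sigma(t))\big),
\]
whence $M(\dl(\sigma(t)))\leq h\big(|t|/(2\lambda)-\kappa/2\big)$. Since
$\|\sigma'\|\leq\lambda M(\dl\circ\sigma)$ almost everywhere, the Euclidean
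length of $\sigma$ is at most
\[
  \lambda\int_{\R}\min\Big\{M(r),\
  h\Big(\frac{|t|}{2\lambda}-\frac\kappa2\Big)\Big\}\,dt.
\]
This bound does not depend on $\sigma$. By dominated convergence, it is less than
$\tau$ for small $r$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:GVL}]
Given $V$ and $W$ as in Definition~\ref{D:vis}, apply Lemma~\ref{L:length} with
$S=\OM$, $M=M_\OM$ and $\tau=\dist(V,W)$.
\end{proof}

\section{Caltrops are taut visibility domains but not Goldilocks domains}
\label{S:caltrop}

Let $d$ be the Euclidean diameter of $\OM$. Both of the lower bounds on $\km$
that we need come from the following

\begin{lemma}\label{L:harnack}
Let $z\in\OM$, $0<R\leq d$ and $s:=R/(2d)$. Let $P$ be a holomorphic function
with positive real part on $\OM\cap B(z,R)$. If $\varphi:\D\to\OM$ is holomorphic
and $\varphi(0)=z$, then
\[
  \varphi(\zeta)\in B(z,R)\quad\text{and}\quad
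  \rprt P(\varphi(\zeta))\leq3\,\rprt P(z)\qquad\text{for }|\zeta|\leq s.
\]
\end{lemma}
\begin{proof}
The Schwarz lemma gives $\|\varphi(\zeta)-z\|\leq d|\zeta|$. So
$\rprt P\circ\varphi$ is a positive harmonic function on $\{|\zeta|<2s\}$, and
Harnack's inequality applies.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:caltrop}]
We first recall the local form of strong pseudoconvexity. Near each point of
$\bdy\OM\setminus E$ there is a strictly plurisubharmonic $\smoo^2$ defining
function. Its second-order Taylor polynomial at a boundary point $\xi$ is the sum
of the Levi form and the real part of a holomorphic polynomial, the Levi
polynomial. Let $P_\xi$ be a large negative multiple of the latter. For each
compact $\Gamma\subset\bdy\OM\setminus E$, Taylor's theorem and a finite covering
give $R\in(0,d]$ and $C_0>0$ such that
\begin{equation}\label{E:levi}
  \|w-\xi\|^2\leq\rprt P_\xi(w)\leq C_0\|w-\xi\|
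  \qquad\forall\xi\in\Gamma,\ w\in\overline\OM\cap B(\xi,2R).
\end{equation}

\smallskip
\noindent\textbf{Step~1.} \emph{Estimates away from the cusps}

Fix $z_0\in\OM$ and $\tau>0$, and let $S:=\{z\in\OM\mid\dist(z,E)\geq\tau\}$. We
claim that, for some $C_1>0$,
\begin{equation}\label{E:away}
  \|v\|\leq C_1\dl(z)^{1/2}\km(z;v),\qquad
  \kd(z_0,z)\leq C_1+\tfrac12\log(1/\dl(z))
\end{equation}
for all $z\in S$ and $v\in\C^n$. Take
$\Gamma:=\{\xi\in\bdy\OM\mid\dist(\xi,E)\geq\tau/2\}$ in \eqref{E:levi}. Shrink
$R$ so that $R\leq\tau/2$ and so that, for each $\xi\in\Gamma$, the ball
$B(y_\xi,R)$ internally tangent to $\bdy\OM$ at $\xi$ lies in $\OM$. On the
compact set $\{\dl\geq R\}$, \eqref{E:away} holds for large $C_1$. So let
$z\in S$ satisfy $\dl(z)<R$, and let $\xi$ be a nearest boundary point. Then
$\xi\in\Gamma$ and $B(z,R)\subset B(\xi,2R)$.

Let $\varphi:\D\to\OM$ be holomorphic with $\varphi(0)=z$. By
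Lemma~\ref{L:harnack} and \eqref{E:levi},
$\|\varphi(\zeta)-\xi\|^2\leq3C_0\dl(z)$ for $|\zeta|\leq s$. Cauchy's estimate
gives $\|\varphi'(0)\|\leq(3C_0\dl(z))^{1/2}/s$, which proves the first
inequality. Next, $z$ lies on the segment from $\xi$ to $y_\xi$. Comparison with
$B(y_\xi,R)$ gives $\kd(y_\xi,z)\leq\frac12\log(2R/\dl(z))$. As $y_\xi$ lies in
the compact set $\{\dl\geq R\}$, the second inequality follows.

\smallskip
\noindent\textbf{Step~2.} \emph{$\OM$ is a visibility domain}

Let $V$ and $W$ be as in Definition~\ref{D:vis}, let $N$ be the number of points
of $E$, and put $\tau:=\dist(V,W)/(3N+3)$. Let $\sigma:[a,b]\to\OM$ be a
$(\lambda,\kappa)$-almost-geodesic from $V$ to $W$. One of the $N+1$ intervals
$(3l\tau,(3l+3)\tau)$, $0\leq l\leq N$, contains none of the numbers
$\|q-\sigma(a)\|$, $q\in E$. Choose a subarc on which $\|\sigma(t)-\sigma(a)\|$
has range exactly $[(3l+1)\tau,(3l+2)\tau]$. This subarc lies in $S$ and has
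length at least $\tau$. By \eqref{E:away}, Lemma~\ref{L:length} applies with
$M(r)=C_1r^{1/2}$ and $f(t)=C_1+\frac12\log t$. So the subarc meets a compact
subset of $\OM$ that does not depend on $\sigma$.

\smallskip
\noindent\textbf{Step~3.} \emph{$\OM$ is not a Goldilocks domain}

Use the coordinates \eqref{E:spike} at some $q\in E$, and now choose
$R\in(0,d]$ with $B(0,2R)\subset U$. Let $z\in\OM\cap B(0,R)$, and let
$\varphi:\D\to\OM$ be holomorphic with $\varphi(0)=z$. Lemma~\ref{L:harnack},
with $P(w)=w_n$, and \eqref{E:spike} give
$|\iprt\varphi_n(\zeta)|\leq C(3\,\rprt z_n)^p$ for $|\zeta|\leq s$. By the
gradient estimate for harmonic functions,
$|\varphi_n'(0)|\leq2C(3\,\rprt z_n)^p/s$. Thus there is a $c>0$ with
\[
  \km(z;v)\geq c\,|v_n|/(\rprt z_n)^p\qquad\forall z\in\OM\cap B(0,R),\ v\in\C^n.
\]
Fix $b\in(0,A)$ with $b+Cb^p<R$, and write $z^x:=(0,\dots,0,x)$. By
\eqref{E:spike}, a path in $\OM$ that starts at $z^x$, $0<x<b$, cannot leave
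$B(0,R)$ before $\rprt z_n$ reaches $b$. Result~\ref{R:royden} therefore gives
\[
  \kd(z^b,z^x)\geq c\int_x^b\frac{dt}{t^p}=\frac{c}{p-1}\,(x^{1-p}-b^{1-p}).
\]
On the other hand, \eqref{E:spike} shows that $\dl(z^x)\geq C^{-1}(x/2)^p$ for
small $x$. So $\log(1/\dl(z^x))=O(\log(1/x))$ as $x\to0^+$, and \eqref{E:gold}
fails.

\smallskip
\noindent\textbf{Step~4.} \emph{$\OM$ is taut}

For each $\xi\in\bdy\OM$ there is a holomorphic polynomial $P$ whose real part
vanishes at $\xi$ and is positive at all other points of $\overline\OM$ near
$\xi$. Indeed, take $P_\xi$ if $\xi\notin E$, and the coordinate $z_n$ of
\eqref{E:spike} if $\xi\in E$. Let $\varphi:\D\to\overline\OM$ be holomorphic.
The minimum principle for $\rprt P\circ\varphi$ shows that the closed set
$\varphi^{-1}(\xi)$ is open. Hence $\varphi$ either maps into $\OM$ or is a
constant in $\bdy\OM$.
\end{proof}

\end{document}
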